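\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fil}{\mathrm{Fil}}
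\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Xtri}{X_{\mathrm{tri}}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\uphi}{\underline{\varphi}}

\title{Companion points on the eigenvariety from classicality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Breuil--Hellmann--Schraen and Wu that, under the Taylor--Wiles hypothesis, a generic crystalline point of arbitrary weights on the eigenvariety of a definite unitary group has all its predicted companion points. Changes of weight and changes of refinement are obtained together, by approximation, from the classicality of non-critical points and the local irreducibility of the trianguline variety.
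\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. A $p$-adic eigenform of finite slope is not determined by its Galois representation: the same representation can occur in another weight, or with another $U_p$-eigenvalue. This is the $p$-adic counterpart of the companion forms of Gross \cite{Gr}. In higher rank, conjectures of Breuil \cite{Br} and Hansen \cite{Ha} predict, from the restrictions of a Galois representation to the places above $p$, the full list of \emph{companion points} lying over it on the eigenvariety.

We consider a definite unitary group $G$ in $n\geq 2$ variables attached to a CM extension $F/F^+$ in which the places above $p$ split. Its eigenvariety $Y(U^p,\rhobar)$ depends on a tame level $U^p$ and a modular absolutely irreducible residual representation $\rhobar$. A point is a pair $(\rho,\ud)$, where $\rho$ lifts $\rhobar$ and $\ud$ is a character of the diagonal torus of $G(F^+\otimes\Q_p)$. When $\rho$ is crystalline above $p$, the character $\ud$ is the product of an algebraic character and a smooth one, and the smooth one amounts to a \emph{refinement}, that is, an ordering of the Frobenius eigenvalues. A companion point of $(\rho,\ud)$ can therefore have
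\begin{enumerate}[label=(\alph*)]
\item the same refinement and another weight, or
\item another refinement.
\end{enumerate}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Assume that $U^p$ is sufficiently small and that the Taylor--Wiles hypothesis (Assumption \ref{ass:TW}) holds. Let $(\rho,\ud)\in Y(U^p,\rhobar)$ with $\rho$ generic crystalline above $p$, of arbitrary Hodge--Tate weights. Then $Y(U^p,\rhobar)$ contains every companion point of $(\rho,\ud)$ predicted by Breuil and Hansen.
\end{theorem}

For regular weights this is due to Breuil--Hellmann--Schraen \cite{BHS3}, who obtain the points of type (a) by comparing cycles on the patched eigenvariety with cycles on the Steinberg variety. The general case is due to Wu and has two stages. Type (a) is \cite[Thm.~4.10]{Wu1}. Its proof extends the comparison of cycles and uses Ding's partial eigenvarieties to show that partially classical points are partially de Rham. Type (b) is deduced from that theorem in \cite{Wu2}, by approximating with points of regular weights in a ``de Rham'' locus of the moduli space of trianguline $(\varphi,\Gamma)$-modules.

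We show that the first stage can be omitted, and we shorten the second. The points predicted for one refinement form a Bruhat interval. Its least element, the \emph{minimal} point, is the parameter of an actual triangulation. We call its greatest element the \emph{dominant} point. The proof has two steps.

First, if one minimal point is on the patched eigenvariety, then all minimal points over the same representation are (Proposition \ref{prop:minimal}). To see this we deform two adjacent triangulations together over a disc, so that one of them becomes non-critical of regular weights along a sequence tending to the centre. Classicality applies along this sequence.

Second, we move the Hodge filtration. Any predicted point is a limit of minimal points whose Hodge filtration is in general position in a fixed Bruhat cell. Every Bruhat cell meets the opposite big cell, so for these nearby representations the \emph{reversed} refinement is non-critical. The first step then ties the given point to the dominant point of the reversed refinement, and it ties all dominant points to each other. Thus a change of weight is obtained by changing the refinement and changing it back.

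\begin{remark}
The idea of the first step is Wu's: approximation by regular crystalline representations, controlled by the kernel of a map between two groups $H^1$, is \cite[Lem.~4.2, Prop.~4.9]{Wu2}. It has antecedents in the ordinary case, see \cite{GG}. We use no statement of \cite{Wu2}. Working over one disc removes the moduli spaces and their smoothness, and deforming the triangulation that becomes non-critical lets us use the standard crystalline criterion. Moving the Hodge filtration through Bruhat cells comes from \cite[\S4.2]{BHS3} and \cite[\S4.1]{Wu1}. What is new, to our knowledge, is the use of the reversed refinement to get type (a) from the first step.
\end{remark}

\begin{remark}
We still rely on the local models of \cite{BHS3,Wu1}, but only through the purely local Theorem \ref{thm:local}. The global inputs are the properties (P1)--(P3) of the patched eigenvariety in \S\ref{sec:eigenvariety}, which come from \cite{BHS1,BHS2}. The earlier proof uses all of these as well. We do not use the global companion point theorems of \cite{BHS3} or \cite{Wu1}, so the regular case is reproved too. The finer results of those papers on companion constituents are not discussed here.
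\end{remark}

Section \ref{sec:disc} contains two lemmas on families of $(\varphi,\Gamma)$-modules. The two approximations are constructed in \S\ref{sec:nearby}, and Theorem \ref{thm:intro} is deduced in \S\ref{sec:global}.

\subsection{Notation}
Our conventions are those of \cite{Wu2}. Let $K/\Q_p$ be finite, with absolute Galois group $\cG_K$, maximal unramified subfield $K_0$, uniformizer $\varpi$ and residue field of order $q=p^f$. The coefficient field $L/\Q_p$ is finite, with residue field $k_L$, and $\Sigma=\Hom(K,L)$ has $[K:\Q_p]$ elements. For $\mathbf{k}\in\Z^\Sigma$ let $z^{\mathbf{k}}$ be the character $z\mapsto\prod_\tau\tau(z)^{k_\tau}$ of $K^\times$; its $\tau$-weight is $\wt_\tau(z^{\mathbf k})=k_\tau$. Let $\unr(a)$ be the unramified character with $\varpi\mapsto a$. The cyclotomic character is $\epsilon=z^{(1,\dots,1)}\unr(q^{-1})$ and has Hodge--Tate weight $1$. We write $\cT$ for the rigid space over $L$ of characters of $K^\times$, and $\cT_0$ for the set of characters not of the form $z^{\mathbf k}$ or $\epsilon z^{\mathbf k}$.

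For an affinoid $L$-algebra $A$, let $\cR_A$ be the Robba ring of $K$ over $A$ and $\cR_A(\delta)$ the rank one $(\varphi,\Gamma_K)$-module of a character $\delta$. We drop $A$ when it is a field. We have $\cR_A(z^{\mathbf k}\delta)=t^{\mathbf k}\cR_A(\delta)$, where $t^{\mathbf k}=\prod_\tau t_\tau^{k_\tau}$ \cite[\S6.2]{KPX}. Submodules are $(\varphi,\Gamma_K)$-stable, and $H^j$ is $(\varphi,\Gamma_K)$-cohomology. Limits of $L$-points of a rigid space are taken in the $p$-adic topology.

\section{$(\varphi,\Gamma_K)$-modules over a disc}\label{sec:disc}

We need three standard facts on rank one modules with coefficients in a finite extension of $L$.
\begin{enumerate}[label=(F\arabic*)]
\item If $\delta\in\cT_0$, then $H^0(\cR(\delta))=H^2(\cR(\delta))=0$ \cite[Prop.~6.2.8]{KPX}.
\item The non-zero submodules of $\cR(\delta)$ are the $t^{\mathbf k}\cR(\delta)$ with $\mathbf k\in\Z_{\geq0}^\Sigma$ \cite[Cor.~6.2.9]{KPX}.
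\item For $j=0,1$, the space $H^j(\cR(\delta)/t_\tau)$ is a line if $\wt_\tau(\delta)=0$ and is zero otherwise (\cite[\S2]{Bd}, see also \cite[Lem.~2.16]{Na}).
\end{enumerate}

Let $\B=\mathrm{Sp}(A)$ be a closed disc $\{|u|\leq p^{-s}\}$ over $L$. The ring $A$ is a principal ideal domain. To \emph{shrink} $\B$ means to increase $s$. A subscript $u$ denotes the fibre at a point $u\in\B$.

\begin{lemma}\label{lem:free}
Let $M$ be a $(\varphi,\Gamma_K)$-module over $\cR_A$ with $H^0(M_0)=H^2(M_0)=0$. After shrinking $\B$, the module $H^1(M)$ is finite free, and $H^0(M_u)=0$ and $H^1(M)\otimes_Ak(u)=H^1(M_u)$ for all $u\in\B$.
\end{lemma}

\begin{proof}
The cohomology of $M$ is computed by a perfect complex whose formation commutes with derived base change \cite[Thms.~4.4.3, 4.4.5]{KPX}. Its fibre at $0$ has cohomology only in degree $1$. Near $0$ it is therefore quasi-isomorphic to a free module placed in degree $1$.
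\end{proof}

If $E\to\cR(\beta)$ is a surjection, a \emph{lift} of $t^{\mathbf k}\cR(\beta)$ is a submodule of $E$ mapping isomorphically onto $t^{\mathbf k}\cR(\beta)$.

\begin{lemma}\label{lem:ranktwo}
Let $\alpha,\beta:K^\times\to A^\times$ be continuous characters and let $\mathbf k\in\Z_{\geq0}^\Sigma$. Assume that $\alpha_0\beta_0^{-1}\in\cT_0$, and that $\wt_\tau(\alpha\beta^{-1})$ is the constant $k_\tau$ whenever $k_\tau>0$. Let
\[0\to\cR(\alpha_0)\to E\to\cR(\beta_0)\to0\]
be an extension in which $t^{\mathbf k}\cR(\beta_0)$ has a saturated lift. After shrinking $\B$, it is the fibre at $0$ of an extension $\widetilde E$ of $\cR_A(\beta)$ by $\cR_A(\alpha)$ such that $t^{\mathbf k}\cR(\beta_u)$ has a saturated lift in $\widetilde E_u$ for all $u\in\B$.
\end{lemma}

\begin{proof}
Put $M=\cR_A(\alpha\beta^{-1})$. By (F1), Lemma \ref{lem:free} applies to the finitely many modules $t^{-\mathbf l}M$ with $0\leq\mathbf l\leq\mathbf k$. We get maps of finite free $A$-modules
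\[f_{\mathbf l}:H^1(M)\to H^1(t^{-\mathbf l}M),\]
which on extensions are the pullbacks to $t^{\mathbf l}\cR_A(\beta)$. So $t^{\mathbf l}\cR(\beta_u)$ has a lift in the extension of class $e\in H^1(M_u)$ exactly when $f_{\mathbf l,u}(e)=0$. The lift is unique because $H^0(t^{-\mathbf l}M_u)=0$. By uniqueness, a lift for $\mathbf l\neq\mathbf k$ contains the lift for $\mathbf k$ with non-zero torsion quotient. Conversely, by (F2), the saturation of a lift for $\mathbf k$ is a lift for some $\mathbf l\leq \mathbf k$. Hence $t^{\mathbf k}\cR(\beta_u)$ has a saturated lift if and only if
\begin{equation}\label{eq:saturated}
f_{\mathbf k,u}(e)=0\qquad\text{and}\qquad f_{\mathbf l,u}(e)\neq0\ \text{ for all }\mathbf l\neq\mathbf k .
\end{equation}

Let $J=\{\tau\mid k_\tau>0\}$ and $\eta=z^{-\mathbf k}\alpha\beta^{-1}$. The long exact sequence gives
\[\ker f_{\mathbf k,u}\simeq H^0(t^{-\mathbf k}M_u/M_u)=\bigoplus_{\tau\in J}H^0(\cR(\eta_u)/t_\tau^{k_\tau}).\]
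For $\tau\in J$, the $t_\tau$-adic graded pieces of $\cR(\eta_u)/t_\tau^{k_\tau}$ have $\tau$-weights $0,1,\dots,k_\tau-1$. By (F3), the kernel has dimension $|J|$ for every $u$. Thus $f_{\mathbf k}$ has constant rank, and its Smith normal form shows that $\ker f_{\mathbf k}\to\ker f_{\mathbf k,0}$ is onto. Lift the class of $E$ to $\widetilde e\in\ker f_{\mathbf k}$. The non-vanishing conditions in \eqref{eq:saturated} hold for $\widetilde e_u$ at $u=0$, hence on a smaller disc.
\end{proof}

\section{Nearby crystalline points}\label{sec:nearby}

\subsection{The trianguline variety}\label{sec:trianguline}
Let $\rbar:\cG_K\to\GL_n(k_L)$ be continuous and let $\fX_{\rbar}$ be the rigid generic fibre of its framed deformation ring. The trianguline variety $\Xtri(\rbar)\subset\fX_{\rbar}\times\cT^n$ is the reduced Zariski closure of the set of $(r,\ud)$ such that $\Drig(r)$ has a triangulation of parameter $\ud$ and $\delta_i\delta_j^{-1}\neq z^{-\mathbf k},\epsilon z^{\mathbf k}$ for $i\neq j$ and $\mathbf k\geq0$ \cite[\S2.2]{BHS1}.

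A tuple $\uphi\in(L^\times)^n$ is \emph{generic} if $\varphi_i/\varphi_j\notin\{1,q\}$ for $i\neq j$. In that case any $\ud=(z^{\mathbf k_i}\unr(\varphi_i))_i$ has $\delta_i\delta_j^{-1}\in\cT_0$ for $i\neq j$. We call $r\in\fX_{\rbar}(L)$ \emph{generic crystalline} if it is crystalline and the eigenvalues of $\varphi^f$ on $\Dcris(r)$ lie in $L$ and form a generic tuple. A \emph{refinement} is an ordering $\uphi$ of these eigenvalues, and $\uphi^{\mathrm{op}}$ is the reversed ordering.

Let $\mathbf h=(h_{\tau,1}\leq\dots\leq h_{\tau,n})_\tau$ be the Hodge--Tate weights of such an $r$. They are \emph{regular} if the inequalities are strict. The group $W=(\mathcal S_n)^\Sigma$ acts by $w(\mathbf h)_{\tau,i}=h_{\tau,w_\tau^{-1}(i)}$. Let $w_0$ be its longest element and $W_P$ the stabilizer of $\mathbf h$. Let $B\subset P\subset\prod_\tau\GL_{n/L}$ be the upper triangular Borel subgroup and the parabolic subgroup with Weyl group $W_P$.

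Let $\Fl$ be the variety of filtrations on $\Dcris(r)\otimes_{K_0}K$ of the same type as the Hodge filtration $\sF_r$. An eigenbasis of $\varphi^f$ ordered by $\uphi$ identifies $\Fl$ with $(\prod_\tau\GL_n)/P$. For $w\in W/W_P$, let $C_{\uphi,w}\subset\Fl$ correspond to $BwP/P$. The cell $C_{\uphi,w_0}$ is open. Define $w(r,\uphi)$ by $\sF_r\in C_{\uphi,w(r,\uphi)}$, and put
\[x(r,\uphi,w)=\bigl(r,\,z^{w(\mathbf h)}\unr(\uphi)\bigr),\qquad x(r,\uphi)=x(r,\uphi,w(r,\uphi)).\]
We call $x(r,\uphi)$ \emph{minimal} and $x(r,\uphi,w_0)$ \emph{dominant}. If they coincide, $\uphi$ is \emph{non-critical}.

By Berger's equivalence \cite{Be}, the triangulations of $\Drig(r)$ correspond to the $\varphi$-stable flags of $\Dcris(r)$, hence to the refinements. The triangulation attached to $\uphi$ has as parameter the character in $x(r,\uphi)$, see \cite[\S2.4]{BC} and \cite[\S4.1]{Wu1}.

\begin{theorem}[{\cite[Thms.~1.4, 4.2.3]{BHS3}, \cite[Thm.~1.4, \S4.1]{Wu1}}]\label{thm:local}
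Let $r$ be generic crystalline.
\begin{enumerate}
\item The points of $\Xtri(\rbar)$ over $r$ are the $x(r,\uphi,w)$, where $\uphi$ is a refinement and $w\geq w(r,\uphi)$ in the Bruhat order of $W/W_P$.
\item Each of them lies on only one irreducible component of $\Xtri(\rbar)$.
\end{enumerate}
\end{theorem}

\subsection{Moving the weights}
We use the following criterion \cite[Prop.~2.6 and proof of Cor.~2.7]{HS}.
\begin{enumerate}[label=(F\arabic*),start=4]
\item Suppose that $D$ has a triangulation of parameter $(z^{\mathbf k_j}\unr(\varphi_j))_j$, with $\uphi$ generic and $k_{\tau,1}>\dots>k_{\tau,n}$ for all $\tau$. Then $D$ is crystalline.
\end{enumerate}
Indeed, the order of the weights makes $D$ de Rham. It is then semistable because its graded pieces are crystalline, and genericity forces the monodromy to vanish.

\begin{proposition}\label{prop:weights}
Let $r$ be generic crystalline. Let $\uphi,\uphi'$ be refinements that are equal or differ by exchanging two consecutive entries. There are generic crystalline $r_m\in\fX_{\rbar}(L)$ of regular weights, with refinements $\uphi_m,\uphi'_m$, such that $\uphi_m$ is non-critical and
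\[x(r_m,\uphi_m)\to x(r,\uphi),\qquad x(r_m,\uphi'_m)\to x(r,\uphi').\]
\end{proposition}

\begin{proof}
The case $\uphi'=\uphi$ follows from the other one by taking $\uphi'_m=\uphi_m$. So assume that the entries $i$ and $i+1$ are exchanged. Let $\Fil_\bullet$ and $\Fil'_\bullet$ be the two triangulations of $D=\Drig(r)$, with parameters $\ud$ and $\ud'$. They differ only in the $i$-th step. Put $E=\Fil_{i+1}/\Fil_{i-1}$.

The saturated submodule $\Fil'_i/\Fil_{i-1}$ of $E$ injects into $\Fil_{i+1}/\Fil_i=\cR(\delta_{i+1})$. By (F2) it is a lift of $t^{\mathbf k}\cR(\delta_{i+1})$ for some $\mathbf k\geq0$. Taking determinants, we get
\begin{equation}\label{eq:swap}
(\delta'_i,\delta'_{i+1})=(z^{\mathbf k}\delta_{i+1},\,z^{-\mathbf k}\delta_i).
\end{equation}
Now $\wt_\tau(\delta'_i)$ is a $\tau$-weight of $E$, so it equals $\wt_\tau(\delta_i)$ or $\wt_\tau(\delta_{i+1})$. Therefore
\begin{equation}\label{eq:gap}
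\wt_\tau(\delta_i)-\wt_\tau(\delta_{i+1})=k_\tau\quad\text{whenever }k_\tau>0.
\end{equation}

\emph{The family.} For each $\tau$ choose integers $c_{\tau,1}\geq\dots\geq c_{\tau,n}$ such that $c_{\tau,j}=c_{\tau,j+1}$ exactly when $j=i$ and $k_\tau>0$. Let $\log:K^\times\to K$ be the logarithm with $\log\varpi=0$. Its image is bounded, so on a small disc $\B=\mathrm{Sp}(A)$ with coordinate $u$ we can define characters
\[\widetilde\delta_j(a)=\delta_j(a)\exp\Bigl(u\sum_\tau c_{\tau,j}\,\tau(\log a)\Bigr),\qquad \wt_\tau(\widetilde\delta_j)=\wt_\tau(\delta_j)+c_{\tau,j}u.\]
We shrink $\B$ freely from now on. By \eqref{eq:gap}, Lemma \ref{lem:ranktwo} applies to $(\alpha,\beta)=(\widetilde\delta_i,\widetilde\delta_{i+1})$ and gives a deformation $\widetilde E$ of $E$.

The module $D$ has a filtration with graded pieces
\[\cR(\delta_1),\dots,\cR(\delta_{i-1}),\ E,\ \cR(\delta_{i+2}),\dots,\cR(\delta_n),\]
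and we have deformed each piece over $\B$. Suppose that a step $N$ of this filtration has been deformed to $\widetilde N$. Let $Q$ be the next graded piece and $\widetilde Q$ its deformation. Then $N\otimes Q^\vee$ is a successive extension of modules $\cR(\delta_j\delta_l^{-1})$ with $j<l$, so its $H^0$ and $H^2$ vanish by (F1). By Lemma \ref{lem:free}, the map $\Ext^1(\widetilde Q,\widetilde N)\to\Ext^1(Q,N)$ is onto, and the next step deforms as well. We obtain $\widetilde D$ over $\cR_A$ with $\widetilde D_0=D$. Each $\widetilde D_u$ has a triangulation of parameter $(\widetilde\delta_{j,u})_j$. By the choice of $\widetilde E$ it has a second one, whose parameter is obtained from the first by the rule \eqref{eq:swap}.

A family of $(\varphi,\Gamma_K)$-modules that is \'etale at a rigid point comes from a family of Galois representations on a neighbourhood of that point \cite[Thm.~0.2]{KL}. So $\widetilde D=\Drig(\widetilde r)$ for a continuous $\widetilde r:\cG_K\to\GL_n(A)$, and we choose the basis so that $\widetilde r_0=r$. The entries of $\widetilde r(g)-r(g)$ vanish at $0$ and are bounded uniformly in $g$. On a smaller disc they have norm at most $|p|$, and $\widetilde r$ defines a morphism $\B\to\fX_{\rbar}$.

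\emph{The sequence.} Put $u_m=(q-1)p^m$ and $r_m=\widetilde r_{u_m}$ for $m$ large. As $u_m\to0$ in $\B$, we have $r_m\to r$, and the parameters of the two triangulations of $\Drig(r_m)$ tend to $\ud$ and $\ud'$. For $m$ large, $\exp(u_m\log a)=a^{u_m}$ for all $a\in\cO_K^\times$. Hence
\[\widetilde\delta_{j,u_m}=z^{\wt(\delta_j)+u_m\mathbf c_j}\,\unr(\varphi_{m,j}),\qquad \varphi_{m,j}=\varphi_j\prod_\tau\tau(\varpi)^{-u_mc_{\tau,j}},\]
where $\mathbf c_j=(c_{\tau,j})_\tau$. The integers $u_m$ tend to $+\infty$. By \eqref{eq:gap} and the choice of the $c_{\tau,j}$, these weights are strictly decreasing in $j$ for $m$ large. For $j<l$, the ratio $\varphi_{m,j}/\varphi_{m,l}$ equals $\varphi_j/\varphi_l$ if $\mathbf c_j=\mathbf c_l$, and otherwise its valuation tends to $-\infty$. So $\uphi_m=(\varphi_{m,j})_j$ is generic for $m$ large. By (F4), $r_m$ is generic crystalline of regular weights, and $\uphi_m$ is non-critical. Let $\uphi'_m$ be the refinement of the second triangulation.
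\end{proof}

\subsection{Moving the Hodge filtration}

\begin{proposition}\label{prop:flags}
Let $r$ be generic crystalline, let $\uphi,\uphi'$ be refinements, and let $w\geq w(r,\uphi)$. Assume that $w=w_0$ or that $\uphi'=\uphi^{\mathrm{op}}$. Then $r$ is the limit of crystalline $r_m\in\fX_{\rbar}(L)$, with the same weights and Frobenius eigenvalues as $r$, such that
\[w(r_m,\uphi)=w,\qquad w(r_m,\uphi')=w_0.\]
In particular $x(r_m,\uphi)\to x(r,\uphi,w)$ and $x(r_m,\uphi')\to x(r,\uphi',w_0)$.
\end{proposition}

\begin{proof}
Identify $\Fl$ with $(\prod_\tau\GL_n)/P$ by means of $\uphi$. The open subset
\[\Omega=C_{\uphi,w}\cap C_{\uphi',w_0}\]
of the Schubert variety $\overline{C_{\uphi,w}}$ is not empty. This is clear if $w=w_0$. If $\uphi'=\uphi^{\mathrm{op}}$, then $C_{\uphi',w_0}$ is the open orbit of the lower triangular Borel subgroup. It contains the point $P/P$, which lies in the closure of every $C_{\uphi,w}$, so it meets $C_{\uphi,w}$.

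Next, $\sF_r$ is a limit of points $\sF_m\in\Omega(L)$. To see this, write the shortest representative of $w$ as a reduced product $s_1\cdots s_l$, and let $P_j=B\cup Bs_jB$. Multiplication defines a surjection
\[\mu:H=B\times P_1\times\dots\times P_l\to\overline{C_{\uphi,w}}.\]
Since $w(r,\uphi)\leq w$, it is represented by a subword of $s_1\cdots s_l$, so $\sF_r\in\mu(H(L))$. The variety $H$ is smooth and connected. Hence the $L$-points of its non-empty open subset $\mu^{-1}(\Omega)$ are dense in $H(L)$, which gives the $\sF_m$.

It remains to realize the $\sF_m$ by representations close to $r$. We argue as in \cite[\S4.2]{BHS3}. By \cite[Thm.~2.5.5, \S2.6]{Ki}, the crystalline lifts of weights $\mathbf h$ over finite $L$-algebras are the points of a closed subspace $\fX^{\mathrm{cr}}\subset\fX_{\rbar}$, which carries a locally free filtered $\varphi$-module specializing to $\Dcris$ at all such points. Let $\mathcal U\to\fX^{\mathrm{cr}}$ be the torsor of isomorphisms of the underlying $K_0\otimes_{\Q_p}\cO$-module with the constant module $\Dcris(r)$. The Frobenius and the filtration define a morphism
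\[\mathcal U\to(\mathrm{Res}_{K_0/\Q_p}\GL_n)_L\times\Fl.\]
It is formally smooth at $(r,\mathrm{id})$. Indeed, a deformation of the filtered $\varphi$-module $\Dcris(r)$ over an Artin local $L$-algebra is a successive extension of copies of $\Dcris(r)$, so it is weakly admissible. By \cite{CF}, such deformations are equivalent to crystalline deformations of $r$, and framings lift without obstruction.

By the implicit function theorem, the morphism has a continuous local section on $L$-points through $(r,\mathrm{id})$. Apply this section to the pairs formed by the Frobenius of $\Dcris(r)$ and $\sF_m$, for $m$ large. This gives the $r_m$.
\end{proof}

\section{Companion points on the eigenvariety}\label{sec:global}

\subsection{The eigenvariety}\label{sec:eigenvariety}
The setting is that of \cite[\S5.1]{BHS3} and \cite[\S5.1]{Wu2}. Let $F$ be a CM field with maximal totally real subfield $F^+$, and let $S_p$ be the set of $p$-adic places of $F^+$. Each $v\in S_p$ is assumed to split in $F$, and we pick $\widetilde v\mid v$. Let $G/F^+$ be a definite unitary group in $n\geq 2$ variables, split by $F$. Then $G_p=G(F^+\otimes\Q_p)\simeq\prod_{v\in S_p}\GL_n(F_{\widetilde v})$. Let $B_p=T_pN_p$ be its upper triangular Borel subgroup.

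Fix a tame level $U^p=\prod_{v\nmid p}U_v$ that is sufficiently small in the sense of \cite[(3.9)]{BHS2}. Fix a finite set $S\supset S_p$ of split places containing the split places where $U_v$ is not maximal. Let $\rhobar:\Gal(\overline F/F)\to\GL_n(k_L)$ be absolutely irreducible and modular. Let $\widehat S(U^p,L)_{\rhobar}$ be the localization at $\rhobar$ of the space of continuous $L$-valued functions on $G(F^+)\backslash G(\mathbf A_{F^+}^\infty)/U^p$.

\begin{assumption}\label{ass:TW}
The prime $p$ is odd, $F/F^+$ is unramified, $G$ is quasi-split at every finite place, and $U_v$ is hyperspecial for $v$ inert in $F$. Moreover $\zeta_p\notin F$, and $\rhobar(\Gal(\overline F/F(\zeta_p)))$ is adequate.
\end{assumption}

The polarized deformation ring $R_{\rhobar,S}$ acts on $\widehat S(U^p,L)_{\rhobar}$. Let $J_{B_p}$ be Emerton's Jacquet functor and $\widehat T_{p,L}$ the space of characters of $T_p$. The eigenvariety $Y(U^p,\rhobar)$ is the support in $\Spf(R_{\rhobar,S})^{\mathrm{rig}}\times\widehat T_{p,L}$ of the dual of $J_{B_p}(\widehat S(U^p,L)_{\rhobar}^{\mathrm{an}})$. Its $L$-points are the $(\rho,\chi)$ with
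\[\Hom_{T_p}\bigl(\chi,J_{B_p}(\widehat S(U^p,L)_{\rhobar}[\fm_\rho]^{\mathrm{an}})\bigr)\neq0.\]

We apply \S\ref{sec:nearby} to all the fields $F_{\widetilde v}$ at once. Thus $r=(r_v)_{v\in S_p}$, $\uphi=(\uphi_v)_v$ and $w=(w_v)_v$ are now tuples, every condition on them is imposed at each $v$, and $\Xtri=\prod_{v\in S_p}\Xtri(\rhobar_{\widetilde v})$. Let $\delta_{B_p}=\bigotimes_{v,j}|\cdot|_{F_{\widetilde v}}^{n-2j+1}$ be the modulus character. Put
\[\iota(\ud)=\delta_{B_p}\cdot(\delta_{v,j}\epsilon^{j-1})_{v,j},\qquad\iota(r,\ud)=(r,\iota(\ud)).\]

Under Assumption \ref{ass:TW}, patching \cite{CEGGPS} gives a ring $R_\infty$ and an $R_\infty$-admissible Banach representation $\Pi_\infty$ of $G_p$. The points of $\Spf(R_\infty)^{\mathrm{rig}}$ are pairs $(r,y)$, with $r\in\prod_{v\in S_p}\fX_{\rhobar_{\widetilde v}}$ and $y$ in an auxiliary rigid space $\fY$. There are an ideal $\mathfrak a$ and an isomorphism $\Pi_\infty[\mathfrak a]\simeq\widehat S(U^p,L)_{\rhobar}$ compatible with the actions of the deformation rings. Consequently, for each $L$-point $(\rho,\chi)$ of $Y(U^p,\rhobar)$ there is an $L$-point $(\rho_p,y)$, with $\rho_p\simeq(\rho|_{\cG_{F_{\widetilde v}}})_v$, such that
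\begin{equation}\label{eq:specialize}
\Pi_\infty[\fm_{\rho_p,y}]\simeq\widehat S(U^p,L)_{\rhobar}[\fm_\rho].
\end{equation}

Fix $y\in\fY(L)$ and write $\Pi(r)=\Pi_\infty[\fm_{r,y}]^{\mathrm{an}}$, an admissible locally analytic representation. Call an $L$-point $x=(r,\ud)$ \emph{automorphic} if $(\iota(x),y)$ lies on the patched eigenvariety $X_p(\rhobar)$ of \cite[\S3.2]{BHS1}. We use three properties.
\begin{enumerate}[label=(P\arabic*)]
\item The point $(r,\ud)$ is automorphic if and only if $\Hom_{T_p}(\iota(\ud),J_{B_p}(\Pi(r)))\neq0$ \cite[\S\S3.1--3.2]{BHS1}.
\item The space $X_p(\rhobar)$ is a union of irreducible components of $\iota(\Xtri)\times\fY$ \cite[Thm.~3.21]{BHS1}.
\item If $r$ is generic crystalline of regular weights and $x(r,\uphi,w)$ is automorphic, then so is $x(r,\uphi,w_0)$. This is a special case of \cite[Thm.~5.5]{BHS2}, since the first character is strongly linked to the second.
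\end{enumerate}

\begin{lemma}\label{lem:limit}
Let $x_m\to x$ in $\Xtri(L)$, with $x$ generic crystalline. Then $x$ is automorphic if and only if $x_m$ is automorphic for all large $m$.
\end{lemma}

\begin{proof}
The condition is sufficient because $X_p(\rhobar)$ is closed. Conversely, let $x=(x_v)_v$ be automorphic. By Theorem \ref{thm:local}(2), $x_v$ lies on a single component $Z_v$ of $\Xtri(\rhobar_{\widetilde v})$. This stays true over every finite extension of $L$, so $Z_v$ is geometrically irreducible. Put $Z=\prod_vZ_v$. Every component of $\Xtri\times\fY$ through $(x,y)$ is then the product of $Z$ with a component of $\fY$ through $y$. By (P2), all points of $Z(L)$ are automorphic. As $Z$ is the only component of $\Xtri$ through $x$, it contains $x_m$ for $m$ large.
\end{proof}

\subsection{Classical points}
The next statement is a form of the classicality theorem of \cite[Thm.~3.9]{BHS2} and \cite[Thm.~1.1]{BHS3}; for non-critical points it goes back to \cite[Prop.~4.2]{Ch}. We need it at points of the patched eigenvariety, so we include the argument.

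\begin{proposition}\label{prop:classical}
Let $r$ be generic crystalline of regular weights. If some point over $r$ is automorphic, then every dominant point over $r$ is automorphic.
\end{proposition}

\begin{proof}
By (P2), Theorem \ref{thm:local}(1) and (P3), some $x(r,\uphi,w_0)$ is automorphic. We must show that $x(r,\uphi',w_0)$ is automorphic for any $\uphi'$. By Lemma \ref{lem:limit}, it is enough to do this for the $r_m$ given by Proposition \ref{prop:flags} with $w=w_0$. So we may assume that $\uphi$ is non-critical.

Put $\lambda_{\tau,j}=h_{\tau,n+1-j}+j-1$ and $\theta=\bigotimes_{v,j}|\cdot|_{F_{\widetilde v}}^{n-j}=\delta_{B_p}^{1/2}|{\det}|^{(n-1)/2}$. Then
\[\chi:=\iota\bigl(z^{w_0(\mathbf h)}\unr(\uphi)\bigr)=z^\lambda\,\theta\,\unr(\uphi).\]
Since $\mathbf h$ is regular, $\lambda$ is the highest weight of an algebraic representation $V_\lambda$ of $G_p$. Let $\fg=\mathrm{Lie}(G_p)\otimes_{\Q_p}L$, and let $N_0\subset N_p$ be a compact open subgroup. The eigenvectors of $T_p$ in $J_{B_p}(\Pi(r))$ are the eigenvectors in $\Pi(r)^{N_0}$ for the Hecke action of the elements of $T_p$ contracting $N_0$ \cite[Prop.~3.2.12]{Em}. By (P1) there is such an eigenvector $\xi\neq0$ with character $\chi$. It is a highest weight vector for $\fg$ of weight $\lambda$.

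Let $\alpha$ be a simple root of $\fg$, let $X_{-\alpha}$ be a root vector for $-\alpha$, and put $d=\langle\lambda,\alpha^\vee\rangle+1$. The vector $X_{-\alpha}^{d}\xi$ lies in $\Pi(r)^{N_0}$ and transforms by the character
\[\chi\alpha^{-d}=\iota\bigl(z^{s_\alpha w_0(\mathbf h)}\unr(\uphi)\bigr)\]
\cite[Prop.~4.4.4]{Em}. As $\uphi$ is non-critical, Theorem \ref{thm:local}(1) shows that $x(r,\uphi,s_\alpha w_0)\notin\Xtri$. By (P1) and (P2), $X_{-\alpha}^d\xi=0$.

This holds for all simple $\alpha$, so $U(\fg)\xi\simeq V_\lambda$. Thus $\xi$ lies in $V_\lambda\otimes\pi\subset\Pi(r)$, where $\pi=\Hom_{\fg}(V_\lambda,\Pi(r))$ is smooth and admissible. We have $J_{B_p}(V_\lambda\otimes\pi)=z^\lambda\otimes\pi_{N_p}$ \cite[Prop.~4.3.6]{Em}, so $\theta\,\unr(\uphi)$ embeds in $\pi_{N_p}$. Second adjointness gives a non-zero map $I\to\pi$, where $I$ is the normalized smooth induction of $|{\det}|^{(n-1)/2}\unr(\uphi)$ from the opposite Borel subgroup. Since $\uphi$ is generic, $I$ is irreducible and $I_{N_p}$ is the direct sum of the $\theta\,\unr(\uphi')$ over all refinements $\uphi'$ \cite{BZ}. Hence $V_\lambda\otimes I\subset\Pi(r)$, and each $z^\lambda\theta\,\unr(\uphi')$ embeds in $J_{B_p}(\Pi(r))$. We conclude by (P1).
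\end{proof}

\subsection{The companion points}
From now on the weights are arbitrary.

\begin{proposition}\label{prop:minimal}
Let $r$ be generic crystalline. If one minimal point over $r$ is automorphic, then all of them are.
\end{proposition}

\begin{proof}
Suppose that $x(r,\uphi')$ is automorphic. It suffices to treat a refinement $\uphi$ obtained from $\uphi'$ by exchanging two consecutive entries at one place. Apply Proposition \ref{prop:weights} at every $v\in S_p$. By Lemma \ref{lem:limit}, $x(r_m,\uphi'_m)$ is automorphic for $m$ large. The weights of $r_m$ are regular and $x(r_m,\uphi_m)$ is dominant, so this point is automorphic by Proposition \ref{prop:classical}. Hence so is its limit $x(r,\uphi)$.
\end{proof}

Let $\rho$ be such that $\rho_p=(\rho|_{\cG_{F_{\widetilde v}}})_{v\in S_p}$ is generic crystalline of weights $\mathbf h$, with $L$ large enough to contain the Frobenius eigenvalues. The set of characters predicted by Breuil and Hansen is
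\[W(\rho)=\bigl\{\iota\bigl(z^{w(\mathbf h)}\unr(\uphi)\bigr)\ \big|\ \uphi\text{ a refinement of }\rho_p,\ w\geq w(\rho_p,\uphi)\bigr\}.\]

\begin{theorem}\label{thm:main}
Suppose that $U^p$ is sufficiently small and that Assumption \ref{ass:TW} holds. Let $(\rho,\ud)\in Y(U^p,\rhobar)(L)$ with $\rho_p$ generic crystalline. Then
\[\{\ud'\mid(\rho,\ud')\in Y(U^p,\rhobar)\}=W(\rho).\]
\end{theorem}

\begin{proof}
Choose $(r,y)=(\rho_p,y)$ as in \eqref{eq:specialize}. By (P1), $(\rho,\ud')$ lies on $Y(U^p,\rhobar)$ if and only if $(r,\iota^{-1}(\ud'))$ is automorphic. By (P2) and Theorem \ref{thm:local}(1), the left-hand side is contained in $W(\rho)$. In particular, one of the points $x(r,\uphi,w)$ with $w\geq w(r,\uphi)$ is automorphic. We must show that all of them are.

Write $x\sim x'$ if $x$ and $x'$ are both automorphic or both not automorphic. Let $\uphi,\uphi',w$ satisfy the hypotheses of Proposition \ref{prop:flags}, and let $r_m$ be the resulting sequence. By Proposition \ref{prop:minimal}, $x(r_m,\uphi)\sim x(r_m,\uphi')$ for all $m$. Lemma \ref{lem:limit} then gives
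\[x(r,\uphi,w)\sim x(r,\uphi',w_0)\qquad\text{if }w=w_0\text{ or }\uphi'=\uphi^{\mathrm{op}}.\]
Therefore any two points $x(r,\uphi_1,w_1)$ and $x(r,\uphi_2,w_2)$ of $\Xtri$ over $r$ satisfy
\[x(r,\uphi_1,w_1)\sim x(r,\uphi_1^{\mathrm{op}},w_0)\sim x(r,\uphi_2^{\mathrm{op}},w_0)\sim x(r,\uphi_2,w_2).\qedhere\]
\end{proof}

\end{document}
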